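\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\mm}{\mathcal M}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\de}{\delta}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\allowdisplaybreaks

\begin{document}

\title{Multilinear Orbital Maximal Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We average $f_1(x-Rv_1)\cdots f_k(x-Rv_k)$ over $R\in O(n)$ and take the supremum over all vectors $v_i$, of arbitrary lengths, whose directions stay away from linear dependence. We show that this operator maps $L^{p_1}\times\dots\times L^{p_k}$ to $L^p$, $1/p=\sum 1/p_i$, exactly when $1/p<(n-1)(1-1/p_j)$ for every $j$. The proof covers all dimensions $n\ge k+1$ if $k\le4$, and $n\ge(k-1)^2$ otherwise. We also show that the critical exponent for the dilates of one regular simplex exceeds $1$ by a quantity of order $k/n$ when $n$ is large.
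\end{abstract}

\maketitle

\section{Introduction}

We write $\si$ for normalized surface measure on $\Sp^{n-1}$. By theorems of Stein \cite{St} for $n\ge3$ and of Bourgain \cite{Bo} for $n=2$, the spherical maximal function
\[
\mathscr M(f)(x)=\sup_{t>0}\Big|\int_{\Sp^{n-1}}f(x-ty)\,d\si(y)\Big|
\]
is bounded on $L^p(\R^n)$ if and only if $p>\frac n{n-1}$. Spheres are the orbits of $O(n)$, and every rotation invariant probability measure is a mixture of orbit measures. Thus one inequality controls all radial averages at once.

In the multilinear theory the measures have been treated one by one. The bilinear operator attached to surface measure on $\Sp^{2n-1}$ appeared in \cite{GGIPS}. Barrionuevo, Grafakos, He, Honz\'ik and Oliveira \cite{BGHHO} obtained bounds with target exponent $p<1$ for $n\ge8$, and showed that $p>\frac n{2n-1}$ is necessary. Jeong and Lee \cite{JL} then reached this threshold; see \cite{BCSS} for endpoints. More singular measures, carried by the rotated copies of a triangle or a simplex, were considered in \cite{PS}, \cite{CLM}, \cite{IPS}, \cite{BF} and \cite{IPP}. All these measures are invariant under simultaneous rotation of the variables, so they are mixtures of the measures on the orbits of that action.

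This paper is about the supremum over the orbits themselves. For $v=(v_1,\dots,v_k)\in(\R^n)^k$ let
\[
A_v(f_1,\dots,f_k)(x)=\int_{O(n)}f_1(x-Rv_1)\cdots f_k(x-Rv_k)\,dR,
\]
where $dR$ is the Haar probability measure and the $f_i$ are continuous with compact support. For $0\le\ka\le1$ let $V_\ka$ be the set of $k$-tuples of nonzero vectors with
$|v_1\wedge\dots\wedge v_k|\ge\ka\,|v_1|\cdots|v_k|$. This restricts the angles but not the lengths. We define
\begin{equation}\label{defM}
\mm_\ka(f_1,\dots,f_k)(x)=\sup_{v\in V_\ka}|A_v(f_1,\dots,f_k)(x)| .
\end{equation}
The supremum is over $k(k+1)/2$ parameters, and $\mm_\ka$ dominates the averages with respect to all rotation invariant probability measures carried by $V_\ka$. A fixed linearly independent $v$ gives two smaller operators,
\[
\mm_v^*=\sup_{r_1,\dots,r_k>0}|A_{(r_1v_1,\dots,r_kv_k)}|,
\qquad
\mm_v=\sup_{t>0}|A_{tv}| .
\]
We always assume $1\le p_i\le\infty$ and $\frac1p=\frac1{p_1}+\dots+\frac1{p_k}$, as scaling requires.

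\begin{thm}\label{Main}
Let $k\ge2$ and $n\ge k+1$. If $k\ge5$, assume also that $n\ge(k-1)^2$. Let $0<\ka\le1$. Then $\mm_\ka$ is bounded from $L^{p_1}(\R^n)\times\dots\times L^{p_k}(\R^n)$ to $L^p(\R^n)$ if and only if
\begin{equation}\label{range}
\frac1p<(n-1)\Big(1-\frac1{p_j}\Big)\qquad\text{for all } j=1,\dots,k .
\end{equation}
The same condition characterizes the boundedness of $\mm_v^*$, for every linearly independent $v$.
\end{thm}

For $k=1$, condition \eqref{range} is Stein's condition $p>\frac n{n-1}$. For $k=2$ it describes the quadrilateral with vertices $(0,0)$, $(\frac{n-1}n,0)$, $(\frac{n-1}{n+1},\frac{n-1}{n+1})$ and $(0,\frac{n-1}n)$, without its two outer edges. On the diagonal it reads $p_i>1+\frac k{n-1}$. The inequality extends to Borel functions, because it passes to increasing limits and $|f_i|$ has a lower semicontinuous majorant of nearly the same norm.

The closest earlier work is that of Cook, Lyall and Magyar \cite{CLM} on the simplex maximal operator $\mm_v$. They proved boundedness in a region that includes all $p_i>(\frac\ell{\ell-1})^{k-1}\frac n{n-1}$, where $\ell\ge2$ is an integer and $n>2k\ell+2$. For large $n$ this threshold exceeds $1$ by a quantity of order $k^2/n$. Theorem~\ref{Main} reduces the excess to $\frac k{n-1}$. We also show that, for the regular simplex, it cannot be less than $\frac{k-1}{n+k-2}$. In particular, for $k\ge3$ the necessary condition $p_i>\frac n{n-1}$ recorded in \cite{CLM} is not sufficient.

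We bound $\mm_\ka$ pointwise by products of linear maximal functions, an idea taken from \cite{JL} and \cite{CLM}. Those of \cite{CLM} are built from Lebesgue norms on spheres centered at $x$. Such norms miss the sharp range: for $k=2$ they lead at best to the threshold $(\frac n{n-1})^2$. The new point is a mixed norm on the sphere, with one exponent along the span of the simplex and a smaller one across it, for which the pointwise bound and the linear maximal theorem are sharp together. Norms in the radial variable serve a related purpose in \cite{BCSS}.

The other ingredients are variants of known arguments, and we prove the versions that we need. They are a Loomis--Whitney type inequality on the rotation group (compare \cite{Fi}, \cite{BCLM}), the estimation of one edge of a simplex with the other vertices frozen (compare \cite{HI}), the Radon transform bound of Oberlin and Stein \cite{OS}, and a bootstrap over scales in the style of \cite{NSW} and \cite{Ca}.

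We do not determine the exact range for $\mm_v$. Nor do we know whether \eqref{range} is sufficient when $k\ge5$ and $n<(k-1)^2$; Remark~\ref{low} records what the proof gives there. We begin by showing why $\ka$ has to be positive.

\section{Arbitrary orbits in dimensions $n\ge2$}

\begin{prop}\label{triv}
Let $n\ge2$. Then $\mm_0$ maps $L^{p_1}(\R^n)\times\dots\times L^{p_k}(\R^n)$ to $L^p(\R^n)$ if and only if $p>\frac n{n-1}$.
\end{prop}

\begin{proof}
Factors with $p_i=\infty$ can be removed, so suppose there are none. H\"older's inequality on $O(n)$ gives
\[
\mm_0(f_1,\dots,f_k)\le\prod_{i}\mathscr M\big(|f_i|^{p_i/p}\big)^{p/p_i},
\]
and the bound follows from that for $\mathscr M$ on $L^p$. Conversely, if $f\ge0$, the choice $f_i=f^{p/p_i}$ and $v_1=\dots=v_k$ shows that $\mm_0(f_1,\dots,f_k)\ge\mathscr M(f)$.
\end{proof}

\section{The diagonal point}\label{diag}

In this section and the next two we fix $k\ge2$ and $n\ge k+1$, and set
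\[
m=n-k,\qquad b=\frac m{m+1},\qquad q(k)=\frac{n+k-1}{n-1}=\frac{m+2k-1}{m+k-1}.
\]
Note that $q(k)\le2$. The notation $A\lesssim B$ allows constants that depend on $n$, $k$, $\ka$ and the exponents.

We use the usual slicing formula. Let $W\subset\R^n$ be a subspace of dimension $d\le n-2$, and write $y\in\Sp^{n-1}$ as $y=s+\sqrt{1-|s|^2}\,\eta$, with $s\in W$ and $\eta$ a unit vector in $W^\perp$. Then
\begin{equation}\label{slice}
d\si(y)=c_{n,d}\,(1-|s|^2)^{(n-d-2)/2}\,ds\,d\eta .
\end{equation}
In particular, split $\R^n=\R^k\times\R^m$ and write $y=(\sqrt{1-|w|^2}\,\om,w)$ with $\om\in\Sp^{k-1}$. Then $d\si$ is comparable to $d\om\,dw$ on $\{|w|\le\frac12\}$. For a function $h$ on $\Sp^{n-1}$ we define
\[
\|h\|_{a,c}=\Big(\int_{|w|\le1/2}\Big(\int_{\Sp^{k-1}}\big|h\big(\sqrt{1-|w|^2}\,\om,w\big)\big|^c\,d\om\Big)^{a/c}dw\Big)^{1/a},
\]
and for a function $f$ on $\R^n$ we define
\[
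\mathcal S_q(f)(x)=\sup_{t>0}\|f(x-t\,\cdot)\|_{bq,\,q}.
\]

\begin{prop}\label{point}
Suppose that
\begin{equation}\label{star}
k(k-1)(m-1)\le m(m+2k-1),
\end{equation}
and let $q(k)<q<\infty$ and $0<\ka\le1$. There are $Q_1,\dots,Q_N\in O(n)$ such that, for all unit vectors with $(v_1,\dots,v_k)\in V_\ka$ and all continuous functions $h_i$ on $\Sp^{n-1}$,
\[
\Big|\int_{O(n)}\prod_{i=1}^kh_i(Rv_i)\,dR\Big|\lesssim\sum_{\nu=1}^N\prod_{i=1}^k\|h_i\circ Q_\nu\|_{bq,\,q}.
\]
\end{prop}

\begin{prop}\label{lin}
If $1\le q<r<\infty$, then $\|\mathcal S_q(f)\|_{L^r}\lesssim\|f\|_{L^r}$ for all continuous $f$ with compact support.
\end{prop}

Apply Proposition~\ref{point} to the vectors $v_i/|v_i|$ and the functions $h_i(y)=f_i(x-|v_i|y)$. This gives
\begin{equation}\label{dom}
\mm_\ka(f_1,\dots,f_k)(x)\lesssim\sum_{\nu=1}^N\prod_{i=1}^k\mathcal S_q(f_i\circ Q_\nu)(Q_\nu^{-1}x).
\end{equation}
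Under \eqref{star}, Proposition~\ref{lin} and H\"older's inequality therefore yield
\begin{equation}\label{diagest}
\|\mm_\ka(f_1,\dots,f_k)\|_{L^{r/k}}\lesssim\prod_{i=1}^k\|f_i\|_{L^r},\qquad q(k)<r<\infty .
\end{equation}

The two propositions are proved in Sections~\ref{pfpoint} and~\ref{pflin}. For the second we need a thickened form of the estimate in \cite{OS}. When $m=1$ it is a weak form of C\'ordoba's Kakeya estimate \cite{Co}.

\begin{lm}\label{Radon}
Let $j\ge1$ and $\frac{m+1}m\le r\le\infty$. For $H\ge0$ on $\R^m\times\R$ put
\[
\mathcal R_jH(z)=\sup_{\tau\in\R}\,2^j\int_{|y|\le2}\int_{|u|\le2^{-j}}H(y,\tau+2z\cdot y+u)\,du\,dy .
\]
Then $\|\mathcal R_jH\|_{L^r(|z|\le1)}\lesssim j\,\|H\|_{L^r}$.
\end{lm}

\begin{proof}
We may assume that $H$ vanishes for $|y|>2$. Take an even Schwartz function $\phi\ge\chi_{[-1,1]}$ with $\wh\phi$ supported in $[-1,1]$. Decompose $2^j\phi(2^j\cdot)=\sum_{l=0}^j\Delta_l$ into Littlewood--Paley pieces. Thus $\|\Delta_l\|_{L^1}\lesssim1$, $\|\Delta_l\|_{L^\infty}\lesssim2^l$, and for $l\ge1$ the function $\wh{\Delta_l}$ is supported where $|\la|\sim2^l$. Let $H_l$ be the convolution of $H$ with $\Delta_l$ in the last variable, and set
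\[
U_lH(z)=\sup_\tau\Big|\int H_l(y,\tau+2z\cdot y)\,dy\Big| .
\]
Then $\mathcal R_jH\le\sum_{l=0}^jU_lH$. Clearly $U_l$ maps $L^\infty$ to $L^\infty$ with norm $O(1)$, and $L^1$ to $L^\infty$ with norm $O(2^l)$. This settles the term $l=0$.

For $l\ge1$, Fourier inversion in $\tau$ gives
$U_lH(z)\lesssim\int_{|\la|\sim2^l}|\wh H(-2\la z,\la)|\,d\la$. Hence
\[
\|U_lH\|_{L^2}\lesssim\int_{|\la|\sim2^l}|\la|^{-m/2}\|\wh H(\cdot,\la)\|_{L^2}\,d\la\lesssim2^{l(1-m)/2}\|H\|_{L^2}.
\]
Linearize the supremum and interpolate this estimate, with weight $\frac2{m+1}$, against the $L^1\to L^\infty$ bound. We find that $U_l$ maps $L^{(m+1)/m}$ to $L^{m+1}$ with norm $O(1)$. As $m+1\ge\frac{m+1}m$, the case $r=\frac{m+1}m$ follows by summing in $l$. Interpolation with $r=\infty$ gives the rest.
\end{proof}

\section{Proof of Proposition~\ref{point}}\label{pfpoint}

\begin{proof}
The tuples of unit vectors in $V_\ka$ form a compact, rotation invariant set. Cover it by finitely many products of small caps, and majorize the indicator function of each cap by a continuous function supported in the doubled cap. After a rotation $Q_\nu$, we are reduced to the following situation. The function $h_i$ is supported in a cap $U_i$ centered at a point of $\Sp^{k-1}\times\{0\}$, and for all $y_i=(\sqrt{1-|w_i|^2}\,\om_i,w_i)\in U_i$ we have
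\begin{equation}\label{trans}
|w_i|\le\tfrac12,\qquad|\det(\om_1,\dots,\om_k)|\ge\tfrac\ka2,\qquad|y_1\wedge\dots\wedge y_k|\ge\tfrac\ka2 .
\end{equation}
We must bound the integral by $\prod_i\|h_i\|_{bq,q}$.

Fix $\varphi\in C_0^\infty(\R)$ with $\int\varphi=1$ and $\int t^r\varphi(t)\,dt=0$ for $1\le r\le m$. Put $\psi_0=\varphi$, and for $j\ge1$ put $\psi_j=2^j\varphi(2^j\cdot)-2^{j-1}\varphi(2^{j-1}\cdot)$. Then $\|\psi_j\|_{L^1}\lesssim1$ and $\|\psi_j\|_{L^\infty}\lesssim2^j$.

An \emph{edge} is a pair $e=\{i,l\}$ of distinct indices. Write $G_e=v_i\cdot v_l$. For a family $\mathbf j=(j_e)$ of nonnegative integers put $\la_e=2^{j_e}$ and
\[
\Lambda_{\mathbf j}(h)=\int_{U_1\times\dots\times U_k}\prod_{i}h_i(y_i)\prod_{e=\{i,l\}}\psi_{j_e}(y_i\cdot y_l-G_e)\,d\si(y_1)\cdots d\si(y_k).
\]
The sums $\sum_{j\le L}\psi_j$ form an approximate identity. By Lemma~\ref{Gram} below,
\[
J(G)\int_{O(n)}\prod_ih_i(Rv_i)\,dR=\lim_{L\to\infty}\sum_{\max j_e\le L}\Lambda_{\mathbf j}(h),
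\]
where $G$ is the Gram matrix of $v$, and $J(G)\gtrsim1$ because $\det G\ge\ka^2$. It therefore suffices to show that, for some $\varepsilon>0$,
\begin{equation}\label{goal}
|\Lambda_{\mathbf j}(h)|\lesssim\big(\max_e\la_e\big)^{-\varepsilon}\prod_i\|h_i\|_{bq,q}.
\end{equation}

\begin{lm}\label{four}
The inequality
\begin{equation}\label{gen}
|\Lambda_{\mathbf j}(h)|\lesssim\prod_{e=\{i,l\}}\la_e^{\frac1{c_i}+\frac1{c_l}-1-\frac m2\theta_e}\ \prod_{i}\|h_i\|_{a_i,c_i}
\end{equation}
holds in each of the following cases, where $e_0$ is any edge.

{\rm(i)} All $\theta_e=0$ and all $(a_i,c_i)=(1,1)$.

{\rm(ii)} All $\theta_e=0$ and all $(a_i,c_i)=(1,2)$.

{\rm(iii)} $\theta_{e_0}=1$ and the other $\theta_e$ vanish; $(a_i,c_i)=(2,2)$ for $i\in e_0$, and $(a_i,c_i)=(1,1)$ for $i\notin e_0$.

{\rm(iv)} As in {\rm(iii)}, but with $(a_i,c_i)=(1,2)$ for $i\notin e_0$.
\end{lm}

\begin{proof}[Proof of Lemma~\ref{four}]
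Write $K_{il}=|\psi_{j_e}(y_i\cdot y_l-G_e)|$ for $e=\{i,l\}$. Case (i) follows from $K_{il}\lesssim\la_e$.

For the other cases we first note a transversality estimate. Fix an index $r$, the variable $w_r$, and points $y_l\in U_l$ for $l\ne r$. Then
\begin{equation}\label{one}
\int_{\Sp^{k-1}}\chi_{U_r}(y_r)\prod_{l\ne r}K_{rl}\,d\om_r\lesssim1 .
\end{equation}
Indeed, $y_r\cdot y_l$ is an affine function of $\om_r\cdot\om_l$ with slope at least $\frac34$. The map $\om_r\mapsto(\om_r\cdot\om_l)_{l\ne r}$ is at most two-to-one, with Jacobian $|\det(\om_1,\dots,\om_k)|\ge\frac\ka2$. So \eqref{one} follows from $\|\psi_j\|_{L^1}\lesssim1$.

Now let $\nu_i$ be measures on $U_i$, and for $i\le r$ define
\[
N_{i,r}(y_{r+1},\dots,y_k)=\int|h_i|^2\prod_{l>r}K_{il}\,d\nu_i(y_i).
\]
If $\nu_r$ is the measure $d\om_r$ on a slice of $U_r$ where $w_r$ is fixed, we claim that
\begin{equation}\label{step}
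\int|h_r|\prod_{l>r}K_{rl}\prod_{i<r}N_{i,r-1}^{1/2}\,d\nu_r\lesssim\prod_{i\le r}N_{i,r}^{1/2}.
\end{equation}
By the Cauchy--Schwarz inequality the left side is at most
\[
N_{r,r}^{1/2}\Big(\int\prod_{l>r}K_{rl}\prod_{i<r}N_{i,r-1}\,d\nu_r\Big)^{1/2}.
\]
Expand each $N_{i,r-1}$ as an integral in $y_i$, and integrate in $\om_r$ first. By \eqref{one}, the expression in parentheses is $\lesssim\prod_{i<r}N_{i,r}$, which proves \eqref{step}.

For (ii), fix all the $w_i$ and take $\nu_i=d\om_i$. Applying \eqref{step} for $r=1,\dots,k$ in turn bounds the integral in $\om_1,\dots,\om_k$ by $\prod_i(\int|h_i|^2d\om_i)^{1/2}$. Integration in the $w_i$ gives (ii).

For (iii) and (iv) we may take $e_0=\{1,2\}$. Fix $y_l\in U_l$ for $l\ge3$. Let $I$ be the integral in $y_1,y_2$ of all the factors in $\Lambda_{\mathbf j}$ that involve these two variables. We claim that, with $\nu_1=\nu_2=\si$,
\begin{equation}\label{edge}
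|I|\lesssim\la_{e_0}^{-m/2}\,N_{1,2}^{1/2}\,N_{2,2}^{1/2}.
\end{equation}
Use \eqref{slice} with $W$ the span of $y_3,\dots,y_k$. Thus $y_i=s_i+\varrho_i\eta_i$ for $i=1,2$, where $\varrho_i=\sqrt{1-|s_i|^2}$ and $\eta_i$ ranges over a sphere of dimension $m+1$. Since
\[
|y_1\wedge\dots\wedge y_k|=\varrho_1\varrho_2\,|\eta_1\wedge\eta_2|\,|y_3\wedge\dots\wedge y_k|,
\]
each of the four factors on the right is at least $\frac\ka2$ on the support of the integrand. We may therefore insert a factor $\chi(\eta_1\cdot\eta_2)$, with a fixed $\chi\in C_0^\infty((-1,1))$.

The kernels joining $y_i$ to $y_l$, $l\ge3$, depend on $s_i$ but not on $\eta_i$. Moreover, $y_1\cdot y_2=\varrho_1\varrho_2\,\eta_1\cdot\eta_2+s_1\cdot s_2$. Apply Lemma~\ref{zonal} below for fixed $s_1,s_2$. It gives
\[
|I|\lesssim\la_{e_0}^{-m/2}\prod_{i=1}^2\int\Big(\int|h_i|^2\,d\eta_i\Big)^{1/2}\prod_{l\ge3}K_{il}\ \varrho_i^m\,ds_i .
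\]
The linear map $s\mapsto(s\cdot y_l)_{l\ge3}$ on $W$ has Jacobian $|y_3\wedge\dots\wedge y_k|$, so $\int\prod_{l\ge3}K_{il}\,ds_i\lesssim1$. The Cauchy--Schwarz inequality in $s_i$ now yields \eqref{edge}. When $k=2$ there are no variables $s_i$, and \eqref{edge} is Lemma~\ref{zonal} itself.

To obtain (iii), use \eqref{edge} and bound every remaining $K_{il}$, including those inside $N_{1,2}$ and $N_{2,2}$, by its supremum. To obtain (iv), fix $w_3,\dots,w_k$, use \eqref{edge}, apply \eqref{step} for $r=3,\dots,k$ with $\nu_r=d\om_r$, and integrate in $w_3,\dots,w_k$.
\end{proof}

We return to \eqref{goal}. The spaces $L^a(L^c)$ with $1\le a,c<\infty$ form a complex interpolation scale, and multilinear bounds interpolate along it \cite[Theorems 4.4.1 and 5.1.2]{BL}. Hence \eqref{gen} holds for all convex combinations of the parameters $(1/a_i,1/c_i,\theta_e)$ in Lemma~\ref{four}. Put
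\[
\theta=\frac{2(m-1)}{m(m+2k-1)},\qquad\Theta=\binom k2\theta .
\]
Condition \eqref{star} says exactly that $\Theta\le1$. For $0\le\mu\le1$, give case (i) the weight $(1-\mu)(1-\Theta)$ and case (ii) the weight $\mu(1-\Theta)$. For every edge, give case (iii) the weight $(1-\mu)\theta$ and case (iv) the weight $\mu\theta$. The result is \eqref{gen} with all $\theta_e=\theta$ and all $(a_i,c_i)=(a,c)$, where
\[
\frac1a=1-\frac{(k-1)\theta}2=\frac{(m+1)(m+k-1)}{m(m+2k-1)}=\frac1{b\,q(k)},\qquad\frac1c=\frac\mu2+\frac{1-\mu}a .
\]
Since $a<q(k)\le2$, we can choose $\mu$ so that $c=q(k)$. The exponent of each $\la_e$ is then
\[
\frac2{q(k)}-1-\frac{m\theta}2=\frac{m-1}{m+2k-1}-\frac{m-1}{m+2k-1}=0 .
\]
We have shown that
\begin{equation}\label{crit}
|\Lambda_{\mathbf j}(h)|\lesssim\prod_i\|h_i\|_{b\,q(k),\,q(k)} .
\end{equation}

Finally let $M=\max(4,2q)$, so that $bM\ge2$. Case (iv), for an edge where $\la_e$ is largest, and H\"older's inequality give
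\[
|\Lambda_{\mathbf j}(h)|\lesssim\big(\max_e\la_e\big)^{-m/2}\prod_i\|h_i\|_{bM,M}.
\]
Interpolating this with \eqref{crit} proves \eqref{goal}.
\end{proof}

\section{Proof of Proposition~\ref{lin}}\label{pflin}

\begin{proof}
Write $x=(x',z)\in\R^k\times\R^m$, and define
\begin{align*}
BF(x',\rho,z)&=\int_{\Sp^{k-1}}F(x'-\rho\om,z)\,d\om,\\
T_tF(x)&=\Big(\int_{|w|\le1/2}\big|BF\big(x',t\sqrt{1-|w|^2},z-tw\big)\big|^b\,dw\Big)^{1/b}.
\end{align*}
Then $\mathcal S_q(f)^q=\sup_tT_t(|f|^q)$. All suprema in $t$ may be taken over the rationals, as $f$ is continuous. We record that
\[
\big(T_t(F_1+F_2)\big)^b\le(T_tF_1)^b+(T_tF_2)^b,
\]
that $T_tF_1\le T_tF_2$ if $|F_1|\le F_2$, and that each $T_t$ is bounded on every $L^s$, $s\ge1$. It suffices to prove that $\sup_tT_t$ is bounded on $L^s$ for $1<s\le2$. The case $s=\infty$ is trivial, and the Marcinkiewicz theorem then covers the remaining $s$.

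Let $P_l$, $l\in\mathbb Z$, be smooth Littlewood--Paley projections to $|\xi'|\sim2^l$, acting in $x'$ only. Let $P_{\le l}$ be the corresponding low frequency projections, and let $\wt P_l$ be projections of the same kind as $P_l$ with $\wt P_lP_l=P_l$. We first show that, for some $\varepsilon>0$ and all $j\ge1$,
\begin{equation}\label{single}
\Big\|\sup_{1\le t\le2}T_t\wt P_jF\Big\|_{L^s}\lesssim2^{-\varepsilon j}\|F\|_{L^s}.
\end{equation}

Fix $x'$ and put $G(\rho,y)=B\wt P_jF(x',\rho,y)$. For $|y|\le2$ let
\[
H(y,u)=\sup\big\{|G(\rho,y)|^b:\ \tfrac12\le\rho\le2,\ |\rho^2+|y|^2-u|\le2^{-j}\big\},
\]
with $H=0$ if this set is empty or $|y|>2$. Suppose that $|z|\le1$ and $1\le t\le2$, and substitute $y=z-tw$ in the definition of $T_t$. Then $|y|\le2$, and the radius $\rho=t\sqrt{1-|w|^2}$ lies in $[\frac12,2]$ and satisfies
\[
\rho^2+|y|^2=(t^2-|z|^2)+2z\cdot y .
\]
Consequently $(T_t\wt P_jF(x',z))^b\le\mathcal R_jH(z)$.

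Split $[\frac12,2]$ into intervals $I$ of length $2^{-j}$. On each of them
\[
\sup_{\rho\in I}|G|^s\lesssim2^j\int_I\big(|G|^s+|2^{-j}\partial_\rho G|^s\big)\,d\rho .
\]
For fixed $y$, each $I$ affects $H(y,u)$ only on a set of $u$ of measure $O(2^{-j})$. Lemma~\ref{Radon}, with $r=s/b$, thus gives
\[
\int_{|z|\le1}\sup_{1\le t\le2}\big(T_t\wt P_jF\big)^s\,dz\lesssim j^{s/b}\int_{|y|\le2}\int_{1/2}^2\big(|G|^s+|2^{-j}\partial_\rho G|^s\big)\,d\rho\,dy .
\]
We translate this inequality in $z$, sum over a boundedly overlapping cover of $\R^m$ by unit balls, and integrate in $x'$.

For fixed $\rho\in[\frac12,2]$, both $G$ and $2^{-j}\partial_\rho G$ are obtained from $F$ by convolution in $x'$. The kernels have $L^1$ norm $O(1)$. The multipliers are $O(2^{-j(k-1)/2})$, by the decay of the Fourier transform of surface measure on $\Sp^{k-1}$ and of its gradient. So these convolutions have norm $O(2^{-j(k-1)(1-1/s)})$ on $L^s$. Since $k\ge2$ and $s>1$, \eqref{single} follows.

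We now combine the scales. Let $T^L=\sup_{2^{-L}\le t\le2^L}T_t$, and let $N_L$ be its norm on $L^s$. Denote by $M'$ and $M''$ the Hardy--Littlewood maximal operators in $x'$ and in $z$. For $2^i\le t\le2^{i+1}$ write $F=P_{\le-i}F+\sum_{j\ge1}P_{j-i}F$. We have $|BP_{\le-i}F(x',\rho,y)|\lesssim M'F(x',y)$ for $\rho\le2^{i+1}$, and hence $T_tP_{\le-i}F\lesssim M''M'F$. Thus, almost everywhere,
\begin{equation}\label{sumj}
(T^LF)^b\le C(M''M'F)^b+\sum_{j\ge1}E_j^b,
\end{equation}
where
\[
E_j=\sup_{-L\le i<L}\ \sup_{2^i\le t\le2^{i+1}}T_tP_{j-i}F .
\]
By dilation, \eqref{single} also holds for the supremum over $2^i\le t\le2^{i+1}$, with $\wt P_{j-i}$ in place of $\wt P_j$. In particular $N_L<\infty$.

Let $g=(\sum_l|P_lF|^2)^{1/2}$. The Littlewood--Paley inequality in $x'$ gives $\|g\|_{L^s}\lesssim\|F\|_{L^s}$. For $\eta>0$ split $P_lF=F_l^\sharp+F_l^\flat$, where $F_l^\sharp$ is the restriction of $P_lF$ to the set where $|P_lF|>\eta g$. Then
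\[
P_lF=\wt P_lF_l^\sharp+\wt P_lF_l^\flat,\qquad\sum_l|F_l^\sharp|^s\le\eta^{s-2}g^s,\qquad|\wt P_lF_l^\flat|\lesssim\eta M'g .
\]
For the terms $F_l^\sharp$ we replace the supremum in $i$ by an $\ell^s$ sum and use \eqref{single}. The terms $F_l^\flat$ contribute at most $C\eta\,T^L(M'g)$. This yields
\[
\|E_j\|_{L^s}\lesssim\big(2^{-\varepsilon j}\eta^{1-2/s}+\eta N_L\big)\|F\|_{L^s}.
\]
Take $\eta=\eta_02^{-\varepsilon js/2}$ and apply the triangle inequality in $L^{s/b}$ to \eqref{sumj}. We obtain
\[
N_L^b\le C+C\big(\eta_0^{1-2/s}+\eta_0N_L\big)^b,
\]
with $C$ independent of $L$ and $\eta_0$. A small choice of $\eta_0$ bounds $N_L$ uniformly in $L$, and we let $L\to\infty$.
\end{proof}

\section{Interpolation}

We now prove that \eqref{range} is sufficient. For $k=2,3,4$, the right side of \eqref{star} minus the left side equals $m^2+m+2$, $m^2-m+6$ and $m^2-5m+12$, respectively, and these are positive. If $n\ge(k-1)^2$, then $m+2k-1\ge k(k-1)$, so \eqref{star} holds again.

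The hypotheses of Theorem~\ref{Main} persist when $k$ is decreased. By Hadamard's inequality, a subtuple of a tuple in $V_\ka$ satisfies the same angle condition. So if $\mm^{(s)}$ denotes the operator \eqref{defM} with $s$ functions, \eqref{diagest} holds for $\mm^{(s)}$ whenever $1\le s\le k$ and $r>q(s)=1+\frac s{n-1}$. For $s=1$ this is Stein's theorem.

We may remove the factors with $p_i=\infty$, and assume that $f_i\ge0$ and $\|f_i\|_{L^{p_i}}=1$. Put $\alpha_i=1/p_i$, ordered so that $\alpha_1\ge\dots\ge\alpha_k>\alpha_{k+1}=0$. By \eqref{range},
\[
\gamma:=\sum_{s=1}^k(\alpha_s-\alpha_{s+1})\,q(s)=\alpha_1+\frac1{(n-1)p}<1 .
\]
Set $r_s=q(s)/\gamma$ and $\vartheta_s=(\alpha_s-\alpha_{s+1})r_s$. Then $r_s>q(s)$, and
\[
\sum_s\vartheta_s=1,\qquad\sum_{s\ge i}\frac{\vartheta_s}{r_s}=\frac1{p_i},\qquad\sum_s\vartheta_s\frac s{r_s}=\frac1p .
\]
The first two identities and H\"older's inequality on $O(n)$ give
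\[
\mm_\ka(f_1,\dots,f_k)\le\prod_{s=1}^k\mm^{(s)}\big(f_1^{p_1/r_s},\dots,f_s^{p_s/r_s}\big)^{\vartheta_s}.
\]
Each $f_i^{p_i/r_s}$ has norm one in $L^{r_s}$. By the third identity, H\"older's inequality in $x$ and \eqref{diagest}, we conclude that $\|\mm_\ka(f_1,\dots,f_k)\|_{L^p}\lesssim1$. Since $\mm_v^*\le\mm_\ka$ for a suitable $\ka>0$, the positive part of Theorem~\ref{Main} is proved.

\begin{rmk}\label{low}
Condition \eqref{star} was used only to reach \eqref{crit}. Without it we can use case (ii) of Lemma~\ref{four} in place of \eqref{crit}, because $2b\ge1$. This gives \eqref{dom} for every $q>2$. Hence $\mm_\ka$ is bounded whenever all $p_i>2$, for all $k\ge2$ and $n\ge k+1$. When $n=k+1$ this is the exact threshold on the diagonal.
\end{rmk}

\section{Counterexamples}

The first example completes the proof of Theorem~\ref{Main}, since $\mm_\ka\ge\mm_v^*$ for orthonormal $v$. As in the critical case of the example in \cite{BGHHO}, the divergence comes from large $x$. The second example concerns a single simplex. Both use step functions, which can be replaced by continuous majorants of comparable norm.

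\begin{prop}\label{cex}
Let $k\ge2$ and $n\ge k+1$.

{\rm(a)} If $v$ is linearly independent and \eqref{range} fails, then $\mm_v^*$ is unbounded from $L^{p_1}\times\dots\times L^{p_k}$ to $L^p$.

{\rm(b)} If $0,v_1,\dots,v_k$ are the vertices of a regular simplex and $\mm_v$ is bounded from $L^{p_1}\times\dots\times L^{p_k}$ to $L^p$, then for every $j$
\[
\frac{n-1}{p_j}+\sum_{i\ne j}\frac2{p_i}\le n+k-2 .
\]
\end{prop}

\begin{rmk}
Let $q_c$ be the infimum of those $q$ for which the operator $\mm_v$ of a regular simplex maps $L^q\times\dots\times L^q$ to $L^{q/k}$. In the dimensions of Theorem~\ref{Main},
\[
1+\frac{k-1}{n+k-2}\le q_c\le1+\frac k{n-1}.
\]
For $k\ge3$ and $n\ge k+1$ the lower bound is strictly larger than $\frac n{n-1}$.
\end{rmk}

\begin{proof}
We may assume that $j=1$ and that the $v_i$ are unit vectors.

(a) Suppose that $\frac1p\ge(n-1)(1-\frac1{p_1})$. Then $p_1<\infty$, since otherwise $\frac1p\le k-1<n-1$. Let $\rho_l=4^{l+1}$, and define
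\[
f_1=\chi_{\{|y|\le1\}},\qquad f_i=\sum_{l=1}^L\rho_l^{-(n-1)/p_i}\chi_{\{||y|-\rho_l|\le1\}}\quad(i\ge2).
\]
Then $\prod_i\|f_i\|_{L^{p_i}}\lesssim L^{1/p-1/p_1}$.

For $\rho_l/4<|x|<\rho_l/2$ take $r_1=|x|$. For $i\ge2$ choose $r_i>0$ with $|r_1v_1-r_iv_i|=\rho_l$, which is possible because $r_1<\rho_l$. The set of $R$ with $|x-r_1Rv_1|\le1$ has measure $\gtrsim\rho_l^{-(n-1)}$. For these $R$ the triangle inequality gives $\big||x-r_iRv_i|-\rho_l\big|\le1$ for all $i\ge2$. Therefore
\[
\mm_v^*(f_1,\dots,f_k)(x)\gtrsim\rho_l^{-(n-1)(1+1/p-1/p_1)},
\]
and so
\[
\|\mm_v^*(f_1,\dots,f_k)\|_{L^p}^p\gtrsim\sum_{l=1}^L\rho_l^{1-p(n-1)(1-1/p_1)}\ge L .
\]
As $p_1<\infty$, this contradicts boundedness when $L\to\infty$.

(b) Let $e_1$ be the first coordinate vector. Fix a small $c>0$ and a large $C$, both depending only on $n$ and $k$, and let $0<\de<c$. Let $f_1$ be the indicator function of the $\de$-neighborhood of the segment $[-e_1,e_1]$. For $i\ge2$ let $f_i$ be the indicator function of
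\[
\{y:\ |y\cdot e_1|\le\de,\ ||y|-1|\le C\de\}.
\]
Then $\|f_1\|_{L^{p_1}}\lesssim\de^{(n-1)/p_1}$ and $\|f_i\|_{L^{p_i}}\lesssim\de^{2/p_i}$.

Consider the points $x$ with $c\le x_1\le2c$ and $||x|^2-1|\le c^2$. They form a set of positive measure. For such $x$ put
\[
u=\frac{|x|^2-1}{2x_1},\qquad t=\sqrt{1+u^2},\qquad y_i=x-tRv_i .
\]
Then $|u|\le c/2$ and $|x-ue_1|=t$. Hence $|y_1-ue_1|\le\de$ with probability $\gtrsim\de^{n-1}$.

Condition on a value of $Rv_1$ for which this happens. The vector $\eta=R^{-1}e_1$ is then uniformly distributed on the $(n-2)$-sphere where $\eta\cdot v_1=e_1\cdot Rv_1$, and this last number is $O(c)$. Since $k-1\le n-2$, formula \eqref{slice} shows that $(\eta\cdot v_i)_{i\ge2}$ has a density bounded below on a fixed neighborhood of the origin. Now $y_i\cdot e_1=x_1-t\,\eta\cdot v_i$. So, if $c$ is small, we have $|y_i\cdot e_1|\le\de$ for all $i\ge2$ with conditional probability $\gtrsim\de^{k-1}$. In that event $|y_i-y_1|=t$ gives
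\[
|y_i|^2=|y_i-ue_1|^2-u^2+2u\,y_i\cdot e_1=1+O(\de).
\]
Thus $A_{tv}(f_1,\dots,f_k)(x)\gtrsim\de^{n+k-2}$, and (b) follows by letting $\de\to0$.
\end{proof}

It remains to verify the two facts quoted in Section~\ref{pfpoint}.

\begin{lm}\label{Gram}
Let $\Gamma(y)$ be the Gram matrix of $y\in(\Sp^{n-1})^k$. For a positive definite $k\times k$ matrix $G$ with unit diagonal, let $v(G)$ be the tuple of columns of $G^{1/2}$, regarded as vectors in $\R^n$. Let $H$ be continuous, and let $\Phi$ be continuous with compact support in the set of such matrices. Then
\[
\int H(y)\Phi(\Gamma(y))\,d\si^k(y)=\int\Phi(G)J(G)\int_{O(n)}H(Rv(G))\,dR\,dG,
\]
where $dG=\prod_{i<l}dG_{il}$ and $J(G)=c_{n,k}(\det G)^{(n-k-1)/2}$.
\end{lm}

\begin{proof}
By rotation invariance we may replace $H$ by its average over $O(n)$. This average depends only on $\Gamma(y)$, since tuples with the same Gram matrix lie in one orbit. So we need only compute the density of $\Gamma$.

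Let $D_l$ be the Gram determinant of $y_1,\dots,y_l$. Given $y_1,\dots,y_{l-1}$, formula \eqref{slice} shows that $(y_l\cdot y_i)_{i<l}$ has density
\[
c\,D_{l-1}^{-1/2}\,(D_l/D_{l-1})^{(n-l-1)/2}.
\]
The product of these densities over $l=2,\dots,k$ telescopes to $J$.
\end{proof}

\begin{lm}\label{zonal}
Let $\chi\in C_0^\infty((-1,1))$, $0<\varrho_0\le\varrho\le1$, $\tau\in\R$ and $j\ge0$. The operator on $L^2(\Sp^{m+1})$ with kernel $\chi(\eta\cdot\eta')\,\psi_j(\varrho\,\eta\cdot\eta'+\tau)$ has norm at most $C2^{-jm/2}$, with $C$ independent of $\varrho$, $\tau$ and $j$.
\end{lm}

\begin{proof}
By the Funk--Hecke formula, the operator acts on spherical harmonics of degree $\ell$ as multiplication by
\[
\mu_\ell=c_m\int\psi_j(\varrho t+\tau)\,\Phi_\ell(t)\,dt,\qquad
\Phi_\ell(t)=\chi(t)(1-t^2)^{\frac{m-1}2}\,\frac{C_\ell^{m/2}(t)}{C_\ell^{m/2}(1)} .
\]
For $\nu>0$ the Gegenbauer polynomials satisfy $C_\ell^\nu(1)\sim(1+\ell)^{2\nu-1}$ and $(C_\ell^\nu)'=2\nu C_{\ell-1}^{\nu+1}$, and they are $O((1+\ell)^{\nu-1})$ on compact subsets of $(-1,1)$; see \cite[\S4.7 and \S7.33]{Sz}. Hence the derivatives of $\Phi_\ell$ obey
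$\|\Phi_\ell^{(r)}\|_{L^\infty}\le C_r(1+\ell)^{r-m/2}$.

The case $r=0$ gives $|\mu_\ell|\le C(1+\ell)^{-m/2}$, which is enough when $j=0$. For $j\ge1$, the function $\psi_j$ is supported in an interval of length $O(2^{-j})$ about the origin and annihilates polynomials of degree at most $m$. Taylor's formula then gives $|\mu_\ell|\le C2^{-jm}(1+\ell)^{m/2}$. The geometric mean of the two bounds is $C2^{-jm/2}$.
\end{proof}

\end{document}
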